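# Difference-in-Differences Without Untreated or Quasi-Untreated Units

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a policy reaches all $G$ units of a panel at the same date, existing heterogeneity-robust difference-in-differences estimators need units with doses close to zero, and converge at a nonparametric rate. We show that differences across units in the timing of effects can replace those units. Our assumption on effects is that the size of a unit's effect is not pinned down by its time profile. Under this assumption and a stability condition on untreated shocks, we derive the identified set for average event-study effects, leaving time effects and selection on gains unrestricted. Under a rank condition that can be checked in the data, a closed-form estimator is root-$G$ consistent and asymptotically normal. With Gaussian shocks, that condition is also necessary for root-$G$ estimation. In polynomial models, it holds generically once there are more post-treatment periods than dimensions of heterogeneity.

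## 1 Introduction

We study panels in which every unit starts receiving a positive treatment dose at the same date. Such heterogeneous adoption designs (HADs) describe national minimum wages, trade agreements and many other universal reforms. They pose a basic problem. If one adds a constant to every unit's treatment effect and subtracts it from the time effect, the data do not change. Comparing more and less treated units cannot reveal that constant.

De Chaisemartin, Ciccia, D'Haultfœuille and Knau (2026, hereafter CCDK) recover it when there is a quasi-untreated group (QUG), meaning that doses come arbitrarily close to zero. Their estimator of the weighted average slope (WAS), the average effect per unit of dose, converges at rate $G^{-2/5}$. Without a QUG, they identify the sign of the WAS, or an effect relative to the lowest dose, under restrictions that they note cannot be tested. The two-way fixed effects (TWFE) estimator converges faster, but its justification requires homogeneous and linear effects. This leaves a natural question open: can the level of a heterogeneous effect be estimated without a QUG, at the parametric rate?

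We show that it can, if units respond at different speeds. Let $\tau_\ell$ be the increment in a unit's effect in its $\ell$-th treated period. Suppose, as an example, that $\tau_\ell=A\rho^{\ell-1}$, where the size $A$ and the speed $\rho$ are unit-specific and depend on the dose in any way. Then $\tau_1\tau_3=\tau_2^2$. Writing $\theta=E[\tau]$ and $Z=\tau-\theta$, this becomes
$$Z_1Z_3-Z_2^2=\text{constant}-\theta_3Z_1+2\theta_2Z_2-\theta_1Z_3 .$$
The average effects are therefore coefficients in a regression that involves only deviations from the mean, and those deviations are free of time effects. Geometrically, outcome changes lie on a cone, up to noise, and the counterfactual trend is its vertex. This paper develops that idea without assuming any model for the dynamics.

### Identification without a quasi-untreated group

We assume that effects are *scalable*: next to a unit's effect path, the population contains slightly larger or smaller paths with the same time profile. This is a support condition. We also assume that untreated shocks are independent of the effects, and that their distribution is stable over time up to the time effects. Theorem 1 shows that the identified set for $\theta$ is then $\theta$ plus the intersection of the tangent spaces to the support of $\tau$.

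### A necessary and sufficient condition for root-$G$ estimation

Theorem 2 gives a closed-form, root-$G$ consistent and asymptotically normal estimator. It learns from the data the polynomial equations that effect paths satisfy, and then solves a linear system for the vertex. It requires a rank condition: those equations must not be invariant to translations in any direction. Theorem 3 shows that if shocks are Gaussian and this condition fails, root-$G$ estimation is impossible, even when $\theta$ is identified.

The rank condition holds if effects follow finitely many, and at least two, distinct time profiles. With enough periods, it holds if each unit's effect follows its own linear recurrence and no root is common to all units. It also holds generically in polynomial models with $n\ge2$ dimensions of heterogeneity and $n+1$ post-treatment periods. The researcher need not know which of these cases applies.

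### Weaker assumptions on shocks

We extend the estimator to unit-specific shock distributions and to effects with idiosyncratic noise. Theorem 4 gives two simpler estimators, which use only regressions of outcomes and of their products on the dose. One of them needs only two post-treatment periods and allows any distribution of non-proportional time profiles, provided that the profile is independent of the dose and of the size of the effect.

### Related literature and organization of the paper

Fricke (2017) and Callaway, Goodman-Bacon and Sant'Anna (2021) study what comparisons across doses identify. In random coefficient panels, Chamberlain (1992) uses more periods than coefficients, and Graham and Powell (2012) use units whose treatment barely moves. Botosaru, Giacomini and Weidner (2023) dispense with a control group by forecasting untreated outcomes, which restricts time effects. Macroeconomists call our problem the missing intercept. Sarto (2019), Wolf (2023) and Matthes, Nagasaka and Schwartzman (2025) address it with economic models or time-series variation. To our knowledge, ours is the first characterization of when level effects are identified, and root-$G$ estimable, from the cross-sectional distribution of effect paths in a short panel where everyone is treated.

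We borrow several ideas. Arellano and Bonhomme (2012) separate heterogeneous coefficients from shocks through moments and deconvolution. Lewbel (2012) obtains identification from second moments. Pesaran and Yang (2024) and Tang (2026) use cross-moments in panels with unit-specific persistence. Learning polynomial equations from the kernel of a moment matrix follows Pauwels, Putinar and Lasserre (2021). González-Sanz, Mordant, Samperio and Sen (2025) estimate that kernel at the parametric rate under known Gaussian noise, and our first step adapts theirs. Vidal, Ma and Sastry (2005) differentiate such equations to recover subspaces.

The closest geometric antecedent is Zhao and Ni (2026). They locate the center of a homogeneous cone from its Gaussian-smoothed score through a linear system, and observe that directions of translation invariance are unidentified. We restrict only the support of the latent distribution. Our condition on common roots resembles the one for blind channel identification (Xu, Liu, Tong and Kailath, 1995), and Theorem 3 is a zero-information result in the spirit of Chamberlain (2010).

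Section 2 describes the model. Section 3 contains the main results, and Section 4 weakens the assumptions on shocks. All proofs are in the appendix.

## 2 Setup

**Panel data.** We observe $G$ units in periods $1,\dots,T$, with $T$ fixed. Treatment starts in period $F$, so there are $L=T-F+1$ post-treatment periods, which we call horizons. Aggregate shocks are treated as fixed. We omit unit subscripts.

**Treatment and potential outcomes.** Let $D_t$ be the dose, $\mathbf D=(D_F,\dots,D_T)$, and $Y_t$ the outcome, which may depend on all past doses. Let $Y_t(0)$ be the outcome if the unit is never treated. There is no anticipation: $Y_t=Y_t(0)$ for $t<F$. With $\Delta$ denoting first differences, let
$$W=(\Delta Y_F,\dots,\Delta Y_T)',\qquad W(0)=(\Delta Y_F(0),\dots,\Delta Y_T(0))'.$$
Define the time effects $\gamma=E[W(0)]$, the shocks $\varepsilon=W(0)-\gamma$, and the effect path $\tau=W-W(0)$. Then
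$$W=\gamma+\tau+\varepsilon. \tag{1}$$

**Notation.** A tilde denotes centering, so $\widetilde W=W-E[W]$. We write $S$ for the support of $\tau$, $\theta=E[\tau]$ and $Z=\tau-\theta$. When $F\ge L+2$, we let $W^0=(\Delta Y_{F-L},\dots,\Delta Y_{F-1})'$ be the pre-treatment counterpart of $W$.

### 2.1 Assumptions

**Assumption 1** (i.i.d. sample). *The vectors $(Y_t,Y_t(0),D_t)_{t\le T}$ are i.i.d. across units and have finite moments of all orders.*

**Assumption 2** (Stable shocks). *$F\ge L+2$, $\varepsilon$ is independent of $\tau$, and $\varepsilon$ has the same distribution as $\widetilde W^0$. Its characteristic function is nonzero on a dense set.*

Assumption 2 is a distributional form of parallel trends, and is stronger than the mean restriction of CCDK. It allows any time effects, unit fixed effects and serial correlation. Its pre-treatment analogues can be tested, by comparing two pre-treatment windows or by testing whether $W^0$ is independent of the dose.

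**Assumption 3** (Scalable effects). *With probability one, there are real numbers $\lambda_n\neq1$ such that $\lambda_n\to1$ and $\lambda_n\tau\in S$.*

Assumption 3 holds whenever $\tau=A\Phi$, where $\Phi\in\mathbb R^L$ is a time profile and the scalar $A$ has no atoms conditional on $\Phi$. An example is the linear random coefficient model, with $A=D_F$, if the dose is continuously distributed given the unit's slopes. More generally, $A$ may be a nonlinear, unit-specific function of the dose, and may jump at a zero dose. The assumption does not otherwise restrict the joint distribution of $(\mathbf D,\tau)$. It fails, for instance, if all units have exactly the same nonzero effect.

### 2.2 Heterogeneous adoption designs

**Design 1** (HAD). *$D_t=0$ for $t<F$, and $D_t>0$ for $t\ge F$.*

Doses may be bounded away from zero. They may also change after period $F$, although idiosyncratic changes add dimensions of heterogeneity to $\tau$, which makes the rank condition below harder to meet.

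## 3 Nonparametric estimator without a quasi-untreated group

### 3.1 Target parameter

We target the event-study parameters of CCDK,
$$\mathrm{WAS}_\ell=\frac{E[Y_{F-1+\ell}-Y_{F-1+\ell}(0)]}{E[D_{F-1+\ell}]}=\frac{\theta_1+\dots+\theta_\ell}{E[D_{F-1+\ell}]},\qquad \ell=1,\dots,L.$$
The denominators are means of observed variables, so the problem is to learn $\theta$.

### 3.2 Identification

Call $x\in S$ *regular* if, near $x$, the set $S$ is an embedded $C^1$ submanifold of $\mathbb R^L$. Its dimension may vary with $x$. Let $T_xS$ be the tangent space at $x$, viewed as a linear subspace, and let
$$\mathcal T=\bigcap_{x\text{ regular}}T_xS .$$

**Theorem 1.** *Suppose that we are in Design 1, Assumptions 1–3 hold, and $\tau$ is almost surely a regular point of $S$. Then the identified set for $\theta$ is $\theta+\mathcal T$. In particular, the vector $(\mathrm{WAS}_\ell)_{\ell\le L}$ is identified if and only if $\mathcal T=\{0\}$.*

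The data reveal the set $\gamma+S$. By scalability, each of its affine tangent spaces passes through $\gamma$, so $\gamma$ is found by intersecting them.

Identification requires some heterogeneity, but not too much. If all units share one time profile, $S$ lies on a line and $\mathcal T$ is that line. If effect paths fill an open set, $\mathcal T=\mathbb R^L$. Between these extremes, no functional form is needed. Take
$$\tau=A\,(1,U,e^U)',\qquad (A,U)\text{ uniform on }[1,2]\times[0,1]. \tag{2}$$
The tangent planes have normals $((u-1)e^u,-e^u,1)'$, which span $\mathbb R^3$. Hence $\theta$ is identified, even if the researcher does not know the form of (2).

### 3.3 Estimation and inference

Let $\mathcal I_p$ be the set of polynomials of degree at most $p$ that vanish on $S$. Define the decreasing sequence of subspaces
$$\mathcal N_p=\{\delta\in\mathbb R^L:\ \delta'\nabla f\in\mathcal I_p\text{ for all }f\in\mathcal I_p\},\qquad \mathcal N=\bigcap_{p\ge1}\mathcal N_p .$$
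Our **rank condition** is $\mathcal N=\{0\}$. It holds if and only if $\mathcal N_p=\{0\}$ for some $p$.

To interpret it, let $\mathcal V$ be the set of common zeros of all polynomials that vanish on $S$. By Taylor's formula,
$$\delta\in\mathcal N\iff \mathcal V+t\delta=\mathcal V\text{ for all }t\in\mathbb R. \tag{3}$$
Thus the rank condition says that $\mathcal V$ is not a cylinder. It is unaffected by translating $S$, so it is a property of the observed distribution.

**An estimating equation.** Fix $p$. Let $m(z)$ be the vector of monomials of degree at most $p$, and identify a vector $a$ with the polynomial $a'm(z)$. Let $\mathsf E$ and $\mathsf D_\ell$ be the known matrices of the maps $f\mapsto z'\nabla f$ and $f\mapsto\partial f/\partial z_\ell$. Let
$$M=E[m(Z)m(Z)'],$$
and let $\Pi$ be the orthogonal projector on $\ker M$. That kernel consists of the polynomials that vanish almost surely at $Z$. Finally, define
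$$v=\operatorname{vec}(M\mathsf E\Pi),\qquad R=\big[\operatorname{vec}(M\mathsf D_1\Pi),\dots,\operatorname{vec}(M\mathsf D_L\Pi)\big].$$
We show that Assumption 3 implies
$$v+R\theta=0,\qquad \ker R=\mathcal N_p. \tag{4}$$
Under Assumption 2, for every multi-index $\alpha$,
$$E[\widetilde W^\alpha]=\sum_{\beta\le\alpha}\binom\alpha\beta E[Z^\beta]\,E[(\widetilde W^0)^{\alpha-\beta}]. \tag{5}$$
This triangular system gives the moments of $Z$, and hence $M$.

**The estimator.** For $p=1,2,\dots,G$ in turn:

1. Compute $\widehat M$ from the sample analogue of (5).
2. Let $\widehat\Pi$ be the projector on the eigenvectors of $\widehat M'\widehat M$ whose eigenvalues are at most $G^{-1/2}$. Form $\widehat v$ and $\widehat R$.
3. Stop if the smallest eigenvalue of $\widehat R'\widehat R$ exceeds $G^{-1/2}$.

Let $\widehat p$ be the degree at which the procedure stops, and let
$$\widehat\theta=-(\widehat R'\widehat R)^{-1}\widehat R'\widehat v .$$
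Set $\widehat\theta=0$ if it never stops. Define $\widehat{\mathrm{WAS}}_\ell$ as $\widehat\theta_1+\dots+\widehat\theta_\ell$ divided by the sample mean of $D_{F-1+\ell}$. These estimators use only cross-sectionally demeaned outcomes, so they are exactly invariant to time effects.

**Theorem 2.** *Suppose that we are in Design 1, Assumptions 1–3 hold and $\mathcal N=\{0\}$. Let $p_0$ be the smallest $p$ such that $\mathcal N_p=\{0\}$. Then:*

1. *$\theta$ is identified, and equals $-(R'R)^{-1}R'v$ computed with $p=p_0$.*
2. *$P(\widehat p=p_0)\to1$, and $\sqrt G(\widehat{\mathrm{WAS}}-\mathrm{WAS})\xrightarrow{d}N(0,\Omega)$ for some matrix $\Omega$.*
3. *The delta-method estimator $\widehat\Omega$, computed with $\widehat p$ and the rank of $\widehat\Pi$ held fixed, is consistent. If $\Omega_{\ell\ell}>0$, the Wald interval for $\mathrm{WAS}_\ell$ has asymptotically correct coverage.*

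Theorem 2 does not need the regularity condition of Theorem 1. It also applies when there is a QUG, in which case its additional assumptions improve the rate from $G^{-2/5}$ to $G^{-1/2}$.

### 3.4 The rank condition is necessary

One may suspect that polynomials are only a convenient device. We now show that they determine exactly when the parametric rate is attainable.

Let $P$ be a distribution under which the untreated outcomes are independent of $(\mathbf D,\tau)$. A *local sequence* $(P_G)$ around $P$ keeps that independence and makes two changes. It adds to $\gamma$ a vector that tends to zero, and it multiplies the distribution of $(\mathbf D,\tau)$ by a density that tends uniformly to one. For large $G$, this preserves $S$, the distribution of the shocks, and Assumptions 1–3. An estimator $\check\theta$ is *locally root-$G$ consistent* if $\sqrt G(\check\theta-\theta(P_G))$ is bounded in probability under every local sequence.

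**Theorem 3.** *Suppose that we are in Design 1, Assumptions 1–3 hold, and $\tau$ is bounded. Suppose that $(Y_1(0),\dots,Y_T(0))$ is Gaussian with a nonsingular covariance matrix, and independent of $(\mathbf D,\tau)$.*

1. *If $\mathcal N=\{0\}$, then $\widehat\theta$ is locally root-$G$ consistent.*
2. *If $\mathcal N\ne\{0\}$, no estimator of $\theta$ computed from the outcomes is locally root-$G$ consistent.*
3. *Suppose that $\mathcal N\ne\{0\}$ and that, for almost every $d$, the distribution of $\tau$ given $\mathbf D=d$ satisfies Assumption 3 and has a support $S_d$ such that $S$ lies in the closure of $\{\lambda x:\lambda\in\mathbb R,\ x\in S_d\}$. Then no estimator of $\theta$, or of the vector $\mathrm{WAS}$, computed from the outcomes and doses is locally root-$G$ consistent.*

The additional condition in Point 3 says that the dose neither fixes the size of the effect nor excludes any time profile.

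Points 2 and 3 hold even if the researcher knows $S$ and the distribution of the shocks. In example (2), no nonzero polynomial vanishes on $S$, so $\mathcal N=\mathbb R^3$. There, $\theta$ is identified but cannot be estimated from the outcomes at the parametric rate.

### 3.5 When does the rank condition hold?

**Proposition 1.**

1. *(Finitely many profiles.) If $S$ is contained in a finite union of lines through the origin, and contains two linearly independent vectors, then $\mathcal N=\{0\}$.*
2. *(Polynomial models.) Let $\tau=A\phi(U)$, where $(A,U)\in\mathbb R\times\mathbb R^k$ has a Lebesgue density, $k\ge1$, and $\phi:\mathbb R^k\to\mathbb R^L$ is a polynomial map of degree at most $q$, with $q\ge2$. Then Assumption 3 holds. For almost all coefficients of $\phi$, we have $\mathcal N=\{0\}$ if $L\ge k+2$. If instead $L\le k+1$, then for almost all coefficients the identified set for $\theta$ under Design 1 and Assumptions 1–3 is $\mathbb R^L$.*
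3. *(Unit-specific linear dynamics.) Let $\tau$ consist of the first $L$ terms of a linear recurrent sequence, whose minimal polynomial $\pi$ is unit-specific and has degree at most $r$. Suppose that $L\ge4r$ and that $P(\deg\pi=r,\ \pi(z)\ne0)>0$ for every $z\in\mathbb C$. Then $\mathcal N_{r+1}=\{0\}$.*

Point 2 gives the exact number of horizons needed: one more than the number of unit-specific parameters. Point 3 covers impulse responses of finite-dimensional linear systems, including hump-shaped and oscillating ones. Every coefficient may differ across units and depend on the dose.

### 3.6 Testing the assumption on effects

System (4) is typically overidentified. Under the conditions of Theorem 2, $\|\widehat v+\widehat R\widehat\theta\|=O_p(G^{-1/2})$. Now drop Assumption 3, and suppose that $v$ is outside the column space of $R$ at degree $p_0$, as happens when $S$ is a sphere. The proof of Theorem 2 shows that the same statistic then converges to a positive constant. Rejecting when it exceeds $G^{-1/4}$ therefore gives a test whose size tends to zero and whose power against such alternatives tends to one.

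Not every violation can be detected. Suppose that an effect exactly common to all units, such as a general equilibrium effect, is added to a scalable effect. It is then absorbed by $\gamma$, and $\widehat\theta$ estimates the mean of the scalable part. Estimators based on a QUG miss such a component too.

## 4 Weaker assumptions on shocks

### 4.1 Heteroskedastic shocks and noisy effects

Assumption 2 serves only to recover the kernel of $M$. There are other ways to do so. In this subsection, $p$ is fixed and $U$ is a latent type of any dimension. A monomial is square-free if no variable appears in it twice.

**Proposition 2.** *Suppose that Assumption 1 holds.*

1. *Let $W^1,\dots,W^p$ be pre-treatment windows of $L$ first differences. Suppose that, given $(\tau,U)$, the vectors $\varepsilon,\widetilde W^1,\dots,\widetilde W^p$ are i.i.d. with mean zero. Then, for every polynomial $f$ of degree at most $2p$,*
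$$E[f(Z)]=\sum_{j=0}^p(-1)^j\binom{p+1}{j+1}E\big[f(\widetilde W+\widetilde W^1+\dots+\widetilde W^j)\big]. \tag{6}$$
*If Assumption 3 holds and $\mathcal N_p=\{0\}$, the estimator that uses (6) instead of (5) is root-$G$ consistent and asymptotically normal for $\theta$.*

2. *Suppose that $E[\varepsilon|U]=0$ and that $\tau^*=E[\tau|U]$ satisfies Assumption 3. Let $B$ and $B'$ be disjoint sets of horizons such that $(W_\ell)_{\ell\in B\cup B'}$ are mutually independent given $U$. Let $m_B$ collect the square-free monomials of degree at most $p$ in the coordinates in $B$, and let $m_{B'}$ collect all square-free monomials in the coordinates in $B'$. Redefine $M=E[m_{B'}(\widetilde W)m_B(\widetilde W)']$, and suppose that $Ma=0$ implies $a'm_B(\tau^*-\theta)=0$ almost surely. If the resulting matrix $R$ has full column rank, the corresponding estimator is root-$G$ consistent and asymptotically normal for $(\theta_\ell)_{\ell\in B}$.*

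Point 1 lets the distribution of a unit's shocks depend arbitrarily on its dose and on its effect. Formula (6) is an instance of iterated bootstrap bias correction (see Koltchinskii and Zhilova, 2021).

Point 2 needs neither stability of the shocks nor a long pre-treatment period. It also allows effects to contain idiosyncratic noise, so that $\tau$ itself may have full support. Its condition on $M$ is a completeness condition, with the horizons in $B'$ serving as instruments.

For example, let $\tau^*_\ell=A\rho^{\ell-1}$, where $A\rho\ne0$ and $\rho$ has at least four support points. Then completeness and the rank condition on $R$ both hold with $p=2$, $B=\{1,\dots,4\}$ and $B'=\{5,\dots,13\}$. We verify this in the appendix.

### 4.2 Two estimators based on second moments

With more structure on effects, variation in the dose $D=D_F$ lets us replace Assumptions 2 and 3 by the following.

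**Assumption 4** (Parallel trends in two moments). *$E[\varepsilon|\tau,D]=0$, and $E[\varepsilon\varepsilon'-\widetilde W^0\widetilde W^{0\prime}|D]$ does not depend on $D$.*

If the covariance matrix of the shocks does not vary with the dose, $W^0$ can be dropped throughout. Let
$$b=\operatorname{Cov}(W,D),\qquad C=\operatorname{Cov}(\widetilde W\widetilde W'-\widetilde W^0\widetilde W^{0\prime},D),$$
where covariances are taken entry by entry. The vector $b$ is proportional to the first differences of the TWFE event-study coefficients. For a function $z$ such that $z(D)$ has moments of all orders, define $b_z$ and $C_z$ in the same way, with $z(D)$ in place of $D$. Consider two cases.

- **Case 1 (partial adjustment).** $\tau_\ell=A\rho^{\ell-1}$, with any joint distribution of $(A,\rho,D)$. The $3\times(L-2)$ matrix with entries $b_{i+j-1}$ has rank 3. Let $\mathcal H$ be the space of $L\times L$ Hankel matrices, whose $(i,j)$ entry depends only on $i+j$.
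- **Case 2 (unrestricted profiles).** $\tau=A\Phi$, where $\Phi$ is independent of $(A,D)$ and both have moments of all orders. Moreover, $b\neq0$, and $C_z-(b'b_z/b'b)\,C$ has rank at least 2. Let $\mathcal H$ be the span of that matrix.

**Theorem 4.** *Suppose that Assumptions 1 and 4 hold. In either case, $\theta$ is the unique vector such that*
$$C+\theta b'+b\theta'\in\mathcal H. \tag{7}$$
*The least-squares solution of the sample analogue of (7) is root-$G$ consistent and asymptotically normal.*

Both rank conditions concern observed moments only. In Case 1, the condition holds if $L\ge5$, $\rho$ has at least three support points, and $E[A(D-E[D])|\rho]>0$. In Case 2, it holds for instance if $A=D$ takes at least three values, $z(d)=d^2$, $E[\Phi]\ne0$, and $E[\Phi\Phi']$ has rank at least 2.

Case 2 allows any dose-response function and any selection on the size of the effect. It is compatible with Theorem 3 because it rules out selection on the time profile.

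## 5 Conclusion

A universal policy can be evaluated without units that receive little or none of it, and without restricting time effects. If effects are scalable, differences in their timing can locate the counterfactual trend. We have characterized when this identifies average effects and, under Gaussian shocks, when it does so at the parametric rate.

The approach needs several post-treatment periods and stronger assumptions on shocks than parallel trends in means. Our asymptotic results are not uniform over distributions for which the rank condition nearly fails. We have not studied finite-sample performance, and moments of high order can be noisy, so the estimators of Theorem 4 are a natural starting point in applications. The optimal rate when $\mathcal T=\{0\}$ but $\mathcal N\ne\{0\}$ remains open.

## Appendix: Proofs

We repeatedly use the fact that a set of probability one is dense in the support.

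**Lemma 1.** *Suppose that Assumption 3 holds. Let $f$ be the restriction to $\mathbb R^L$ of an entire function, and write $f=\sum_{j\ge0}f_j$, where $f_j$ is a homogeneous polynomial of degree $j$. If $f$ vanishes on $S$, so does every $f_j$.*

*Proof.* For almost every value $x$ of $\tau$, the entire function $\lambda\mapsto f(\lambda x)=\sum_j\lambda^jf_j(x)$ has zeros accumulating at 1. It therefore vanishes identically, so $f_j(x)=0$ for all $j$. By continuity, this extends to all $x\in S$. ∎

### A.1 Theorem 1

**Step 1: reduction to translations.** By Assumption 2, the characteristic function of $W$ is the product of those of $\gamma+\tau$ and $\widetilde W^0$. The latter is known and nonzero on a dense set. By continuity, the distribution of $\gamma+\tau$ is identified. In any observationally equivalent model satisfying the assumptions, the effect path is thus distributed as $\tau+\delta$ for some $\delta$.

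Conversely, given $\delta$, subtract $\delta_1+\dots+\delta_\ell$ from $Y_{F-1+\ell}(0)$ for each $\ell$. Since every unit is treated, the observed data are unchanged. So is $\varepsilon$, while $\tau$ becomes $\tau+\delta$. Hence the identified set is
$$\{\theta+\delta:\ \tau+\delta\text{ satisfies Assumption 3}\}. \tag{8}$$

**Step 2: necessity.** Suppose that $\tau+\delta$ satisfies Assumption 3. For almost every $x$, the point $x$ is regular and $x+(\lambda_n-1)(x+\delta)\in S$ for some $\lambda_n\to1$ with $\lambda_n\ne1$. Therefore $x+\delta\in T_xS$. Regular points form a relatively open subset of $S$, on which $T_xS$ varies continuously. So $x+\delta\in T_xS$ at every regular point.

Taking $\delta=0$ gives $x\in T_xS$ at every regular point. Subtracting, any $\delta$ in (8) belongs to $\mathcal T$.

**Step 3: sufficiency.** Let $\delta\in\mathcal T$ and let $x$ be regular. By Step 2, the vector field $y\mapsto y+\delta$ is tangent to $S$ near $x$. Peano's theorem, applied in a chart, gives a curve in $S$ that solves $\dot y=y+\delta$ with $y(0)=x$. By uniqueness in $\mathbb R^L$, this curve is $y(t)=e^t(x+\delta)-\delta$. Hence $e^t(x+\delta)\in S+\delta$ for small $|t|$, and $\tau+\delta$ satisfies Assumption 3. ∎

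### A.2 Theorem 2

**Point 1.** We have $a'Ma=E[(a'm(Z))^2]$. So $a\in\ker M$ if and only if $f(x)=a'm(x-\theta)$ belongs to $\mathcal I_p$. In that case, Lemma 1 and Euler's identity show that
$$x'\nabla f(x)=\sum_j jf_j(x)=0\quad\text{on }S.$$
In the variable $z=x-\theta$, this polynomial has coefficient vector $(\mathsf E+\sum_\ell\theta_\ell\mathsf D_\ell)a$, which thus belongs to $\ker M$. Therefore $M(\mathsf E+\sum_\ell\theta_\ell\mathsf D_\ell)\Pi=0$, that is, $v+R\theta=0$.

Similarly, $R\delta=0$ if and only if $\sum_\ell\delta_\ell\mathsf D_\ell$ maps $\ker M$ into itself, that is, if and only if $\delta\in\mathcal N_p$. This proves (4). With (5), it proves Point 1.

**Points 2 and 3.** Fix $p\le p_0$. Let $\mu$ collect the uncentered moments of $W$ and $W^0$ up to order $2p$, and let $\widehat\mu$ be their sample analogues. By (5), there is a polynomial map $\mathcal M$ such that $M=\mathcal M(\mu)$ and $\widehat M=\mathcal M(\widehat\mu)$.

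Let $n=\dim\ker M$. For $u$ near $\mu$, the $n$ smallest eigenvalues of $\mathcal M(u)'\mathcal M(u)$ are separated from the others. The projector $\Pi(u)$ on their eigenvectors is then smooth in $u$, being a contour integral of the resolvent. The corresponding $v(u)$ and $R(u)$ are smooth too.

Since $\widehat M-M=O_p(G^{-1/2})$, Weyl's inequality shows that $n$ eigenvalues of $\widehat M'\widehat M$ are $O_p(G^{-1})$, and that the others converge to positive limits. Hence $\widehat\Pi=\Pi(\widehat\mu)$ with probability tending to one. It follows that $\widehat R-R$ and $\widehat v-v$ are $O_p(G^{-1/2})$. This argument does not use Assumption 3.

The smallest eigenvalue of $\widehat R'\widehat R$ is therefore $O_p(G^{-1})$ for $p<p_0$, and has a positive limit for $p=p_0$. So $P(\widehat p=p_0)\to1$.

With probability tending to one, $\widehat\theta=\Psi(\widehat\mu)$, where
$$\Psi(u)=-(R(u)'R(u))^{-1}R(u)'v(u)$$
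is smooth near $\mu$ and satisfies $\Psi(\mu)=\theta$. Apply the central limit theorem jointly to $\widehat\mu$ and the average doses. The delta method then gives asymptotic normality. Continuity of the gradient and the law of large numbers give consistency of $\widehat\Omega$. ∎

### A.3 Theorem 3

**Point 1.** Along a local sequence, $S$ is constant for large $G$. Hence so are $\dim\ker M$ and $\mathcal N_p$, for each $p$. The moments $\mu_G$ converge to $\mu$, so $\theta(P_G)=\Psi(\mu_G)$ for the same map $\Psi$. By Chebyshev's inequality, $\widehat\mu-\mu_G=O_p(G^{-1/2})$ under $P_G$. The argument of Section A.2 then gives $\widehat\theta=\Psi(\widehat\mu)$ with probability tending to one. The result follows because $\Psi$ is Lipschitz near $\mu$.

**Points 2 and 3.** Let $K$ be a constant for Point 2, and let $K=\mathbf D$ for Point 3. Fix a nonzero $\delta\in\mathcal N$.

Let $Y^-=(Y_1,\dots,Y_{F-1})$, and let $\eta$ be the residual from the population regression of $\varepsilon$ on $(1,Y^-)$. Then $\eta\sim N(0,\Sigma)$ with $\Sigma$ nonsingular, and $\eta$, $Y^-$ and $(\mathbf D,\tau)$ are mutually independent. The data are a fixed one-to-one transformation of $(Y^-,X,K)$, where $X=\tau+\eta$. Our perturbations leave $Y^-$ independent of $(X,K)$ with an unchanged distribution, so we may ignore it.

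**Step 1: a shift by $\delta$ can be mimicked by reweighting.** Let $s_0=E[\delta'\Sigma^{-1}\eta\,|X,K]$. We show that $s_0$ lies in the $L^2$ closure of the linear space
$$\{E[h(\tau,K)|X,K]:\ h\text{ bounded}\}.$$
Let $\psi(X,K)\in L^2$ be orthogonal to that space. It suffices to show that $E[\psi s_0]=0$.

With $\varphi_\Sigma$ the density of $\eta$, define
$$f(x,k)=\int\psi(w,k)\varphi_\Sigma(w-x)\,dw .$$
Then $f(\tau,K)=E[\psi|\tau,K]=0$ almost surely.

Because $\tau$ is bounded, the density of $X$ given $K$ is at least $c_1\exp(-w'\Sigma^{-1}w/2-c_2\|w\|)$, for some constants $c_1,c_2>0$. By the Cauchy–Schwarz inequality, for almost every $k$ and every $c>0$,
$$\int|\psi(w,k)|\exp\big(-w'\Sigma^{-1}w/2+c\|w\|\big)\,dw<\infty .$$
Hence $f(\cdot,k)$ extends to an entire function, and can be differentiated under the integral sign. It vanishes on the support $S_k$ of $\tau$ given $K=k$.

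By Lemma 1, each homogeneous component $f_j(\cdot,k)$ vanishes on $S_k$. By homogeneity and continuity, it vanishes on the closure of $\{\lambda x:\lambda\in\mathbb R,\ x\in S_k\}$, which contains $S$. Thus $f_j(\cdot,k)$ is a polynomial that vanishes on $S$. Since $\delta\in\mathcal N$, we have $\delta'\nabla f_j(\cdot,k)=0$ on $S$. Summing over $j$ gives $\delta'\nabla f(\cdot,k)=0$ on $S$. Therefore
$$E[\psi s_0]=E[\psi\,\delta'\Sigma^{-1}\eta]=E[\delta'\nabla f(\tau,K)]=0 .$$

**Step 2: a path with little information.** Fix $\kappa>0$. By Step 1, there is a bounded $h(\tau,K)$ such that
$$s=E[h+\delta'\Sigma^{-1}\eta\,|X,K]\quad\text{satisfies}\quad E[s^2]\le\kappa^2 .$$
Replacing $h$ by $h-E[h|K]$ replaces $s$ by $s-E[s|K]$, so we may assume that $E[h|K]=0$.

For small $t$, let $P^t$ add $t\delta$ to $\gamma$ and reweight $(\mathbf D,\tau)$ by $1+th$. The distribution of $K$ is unchanged, and $\theta(P^t)=\theta+tE[h\tau]$. Moreover,
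$$E[sX]=E[(h+\delta'\Sigma^{-1}\eta)(\tau+\eta)]=E[h\tau]+\delta .$$
By the Cauchy–Schwarz inequality, $\|E[h\tau]\|\ge\|\delta\|/2$ when $\kappa$ is small.

The likelihood ratio of one observation under $P^t$ is $E[\Lambda_t|X,K]$, where
$$\Lambda_t=(1+th)\exp\big(t\delta'\Sigma^{-1}\eta-t^2\delta'\Sigma^{-1}\delta/2\big).$$
As $t\to0$, $(\Lambda_t-1)/t\to h+\delta'\Sigma^{-1}\eta$ in $L^2$. Conditional expectation is a contraction in $L^2$. So the chi-square divergence between the distributions of one observation under $P^t$ and $P$ is $t^2E[s^2]+o(t^2)$.

**Step 3: conclusion.** Take $t=(\kappa G)^{-1/2}$. The chi-square divergence between the distributions of the full sample converges to $\exp(E[s^2]/\kappa)-1\le e^\kappa-1$. Meanwhile,
$$\sqrt G\,\|\theta(P^t)-\theta\|\ge\frac{\|\delta\|}{2\sqrt\kappa},\qquad \sup|th|\to0 .$$
Let $\kappa$ tend to zero slowly enough with $G$. We obtain a local sequence whose sample distributions approach those under $P$ in total variation, while $\sqrt G\|\theta(P_G)-\theta\|\to\infty$. No estimator can be root-$G$ consistent under both this sequence and the constant sequence $P$.

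In Point 3, the distribution of the doses is unchanged. So $\mathrm{WAS}$ is a fixed invertible linear transformation of $\theta$, and the same conclusion applies to it. ∎

### A.4 Proposition 1

**Point 1.** A finite union of lines is the zero set of finitely many polynomials, so it contains $\mathcal V$. Let $\delta\in\mathcal N$ be nonzero. By (3), for each $x\in S$, the line $x+\mathbb R\delta$ lies in that union. It is then one of its lines, so $x$ is proportional to $\delta$. This contradicts the existence of two linearly independent vectors in $S$.

**Point 2.** Given $U=u$, the distribution of $A$ has no atoms, so its support has no isolated points. For almost every $u$, we have $a\phi(u)\in S$ for all $a$ in that support. This gives Assumption 3. Let
$$J(u)=[\phi(u),\ \partial\phi(u)/\partial u'].$$

Suppose that $L\ge k+2$, and let $\delta\in\mathcal N$. A polynomial that vanishes on $S$ vanishes at $a\phi(u)$ for a set of $(a,u)$ of positive measure, and hence for all $(a,u)$. By (3), $a\phi(u)+t\delta\in\mathcal V$ for all $(a,u,t)$.

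Suppose that some minor of order $k+2$ of $[J(u),\delta]$ is nonzero at some $u$. By the inverse function theorem, the projection of $\mathcal V$ on the corresponding $k+2$ coordinates has nonempty interior. But these coordinates of $a\phi(u)$ are $k+2$ polynomials in $k+1$ variables, so they satisfy a nontrivial polynomial equation. That equation holds on $S$ and hence on $\mathcal V$, a contradiction.

All these minors therefore vanish identically in $u$. This is a finite linear system in $\delta$, whose matrix is polynomial in the coefficients of $\phi$. Consider the particular map
$$\phi(u)=(1,u',\|u\|^2,0,\dots,0)'.$$
For this map, the system says that $\delta$ lies in the column space of $J(u)$ for all $u$. Then the last $L-k-2$ coordinates of $\delta$ are zero, and the others are orthogonal to $(\|u\|^2,-2u',1)'$ for all $u$. So $\delta=0$. Some maximal minor of the system is thus a nonzero polynomial in the coefficients of $\phi$, and it is nonzero almost everywhere.

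Now suppose that $L\le k+1$. If $\phi(u)$ consists of the first $L$ coordinates of $(1,u')'$, then $J(u)$ has rank $L$. Hence, for almost all coefficients, $J(u)$ has rank $L$ for almost every $u$. The map $(a,u)\mapsto a\phi(u)$ is then a submersion outside a null set, so $\tau$ has a density. For every $\delta$, the norm of $\tau+\delta$ has no atoms given its direction, so $\tau+\delta$ satisfies Assumption 3. By (8), the identified set is $\mathbb R^L$.

**Point 3.** For $x\in\mathbb R^L$, let $H(x)$ be the $(r+1)\times(L-r)$ matrix with entries $x_{i+j-1}$. Its minors of order $r+1$ belong to $\mathcal I_{r+1}$. Let $\delta\in\mathcal N_{r+1}$, and associate with it the linear form
$$\Big\langle\delta,\sum_{n<L}a_nz^n\Big\rangle=\sum_{n<L}a_n\delta_{n+1}$$
on polynomials of degree less than $L$.

Consider a unit with $\deg\pi=r$. The leading $r\times r$ block of $H(\tau)$ is nonsingular. Otherwise, a nonzero polynomial of degree less than $r$ would map the sequence to one that has $r$ initial zeros and satisfies the recurrence $\pi$. That sequence would vanish, contradicting the minimality of $\pi$.

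So $H(\tau)$ has rank $r$. Its left kernel is spanned by the coefficient vector of $\pi$. Its right kernel consists of the coefficient vectors of $\pi g$, with $\deg g<L-2r$.

Differentiate, in the direction $\delta$, each minor formed by the first $r$ columns and one other column. The derivative is almost surely zero. By the adjugate formula, it is a nonzero multiple of $\pi'H(\delta)w$, where $w$ is the right null vector supported on those columns. These vectors $w$ span the right kernel. Hence, for almost every such unit,
$$\langle\delta,\pi^2g\rangle=0\quad\text{whenever }\deg g<L-2r .$$

By assumption, the polynomials $\pi^2$ of these units have no common root. Let $f_1$ be one of them. Some real linear combination $f_2$ of them is nonzero at each of the finitely many roots of $f_1$. By Bézout's identity, any polynomial of degree less than $L$ can be written as $f_1g_1+f_2g_2$ with $\deg g_2<2r$. Since $L\ge4r$, both $g_1$ and $g_2$ have degree less than $L-2r$. The form $\langle\delta,\cdot\rangle$ is therefore zero, and $\delta=0$. ∎

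### A.5 Proposition 2

**Point 1.** Condition on $(\tau,U)$, and let $\mathsf T$ map a polynomial $f$ to $z\mapsto E[f(z+\varepsilon)|\tau,U]$. As $\varepsilon$ has conditional mean zero, $I-\mathsf T$ lowers degrees by at least two. So $(I-\mathsf T)^{p+1}f=0$ when $\deg f\le2p$. Expanding,
$$f=\sum_{j=0}^p(-1)^j\binom{p+1}{j+1}\mathsf T^{j+1}f .$$
Moreover, $(\mathsf T^{j+1}f)(Z)$ is the conditional mean of $f(\widetilde W+\widetilde W^1+\dots+\widetilde W^j)$. This proves (6). Thus $M$ is again a polynomial function of observed moments, and Section A.2 applies.

**Point 2.** Let $Z^*=\tau^*-\theta$, so that $E[\widetilde W|U]=Z^*$. By conditional independence,
$$M=E[m_{B'}(Z^*)m_B(Z^*)'].$$
Together with completeness, this shows that $a\in\ker M$ if and only if $a'm_B(Z^*)=0$ almost surely.

The span of $m_B$ is closed under translations, partial derivatives and $f\mapsto z'\nabla f$. Applying Lemma 1 to $\tau^*$ therefore gives $v+R\,(\theta_\ell)_{\ell\in B}=0$, as in Section A.2. The rest of that proof is unchanged.

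**The example.** Suppose that $Ma=0$, and let $f=a'm_B(Z^*)$. Then $f$ is orthogonal to every square-free monomial in $(\tau^*_\ell)_{\ell\in B'}$.

The variable $f$ is a linear combination of $1$, of $A\rho^n$ for $0\le n\le3$, and of $A^2\rho^n$ for $1\le n\le5$. Sums of two, three and four distinct integers in $\{4,\dots,12\}$ cover all integers in $[9,23]$, $[15,33]$ and $[22,42]$, respectively. So $A^2\rho^{22}f$ is a linear combination of square-free monomials in $(\tau^*_\ell)_{\ell\in B'}$. Hence $E[A^2\rho^{22}f^2]=0$, and $f=0$ almost surely. This proves completeness.

Next, $\tau_1^*\tau_4^*-\tau_2^*\tau_3^*=0$. If $R\delta=0$, the derivative of this polynomial in the direction $\delta$ vanishes almost surely:
$$A(\delta_1\rho^3-\delta_2\rho^2-\delta_3\rho+\delta_4)=0 .$$
Since $\rho$ has at least four support points, $\delta=0$. ∎

### A.6 Theorem 4

We have $\widetilde W=Z+\varepsilon$. By Assumption 4, $b=\operatorname{Cov}(\tau,D)$ and $C=\operatorname{Cov}(ZZ',D)$. Expanding $ZZ'$ gives
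$$C+\theta b'+b\theta'=\operatorname{Cov}(\tau\tau',D). \tag{9}$$
The same identity holds with $z(D)$, $b_z$ and $C_z$. In each case, we show that the right-hand side of (9) belongs to $\mathcal H$, and that $\delta b'+b\delta'\in\mathcal H$ implies $\delta=0$.

**Case 1.** The matrix $\tau\tau'$ has entries $A^2\rho^{i+j-2}$, so it is Hankel. Now suppose that $\delta b'+b\delta'$ is Hankel. For a vector $x$, write $x^-=(x_1,\dots,x_{L-1})'$ and $x^+=(x_2,\dots,x_L)'$. Then
$$\delta^-b^{+\prime}+b^-\delta^{+\prime}=\delta^+b^{-\prime}+b^+\delta^{-\prime}. \tag{10}$$
By the rank condition, $b^-$ and $b^+$ are linearly independent. Multiplying (10) on the right by any $w$ orthogonal to both shows that $\delta^{-\prime}w=\delta^{+\prime}w=0$. So, for some scalars $\alpha_1,\dots,\alpha_4$,
$$\delta^-=\alpha_1b^-+\alpha_2b^+,\qquad \delta^+=\alpha_3b^-+\alpha_4b^+ .$$
Computing $\delta_{j+1}$ in both ways gives
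$$\alpha_1b_{j+1}+\alpha_2b_{j+2}=\alpha_3b_j+\alpha_4b_{j+1},\qquad j=1,\dots,L-2 .$$
The rank condition forces $\alpha_2=\alpha_3=0$ and $\alpha_1=\alpha_4$. Thus $\delta=\alpha_1b$, and (10) becomes $\alpha_1(b^-b^{+\prime}-b^+b^{-\prime})=0$. Hence $\alpha_1=0$.

**Case 2.** By independence, $b$ and $b_z$ are multiples of $E[\Phi]$. So $b_z=\lambda b$, with $\lambda=b'b_z/b'b$. Let $\Xi=E[\Phi\Phi']$. The right-hand side of (9) equals $\operatorname{Cov}(A^2,D)\,\Xi$, and
$$C_z-\lambda C=\operatorname{Cov}\big(A^2,z(D)-\lambda D\big)\,\Xi .$$
By the rank condition, $\mathcal H$ is the span of $\Xi$, and $\Xi$ has rank at least 2.

Suppose that $\delta b'+b\delta'=c\,\Xi$. The quadratic form on the left vanishes on the hyperplane orthogonal to $b$. A positive semidefinite form that vanishes on a hyperplane has rank at most 1. So $c=0$, and then $\delta=0$ because $b\ne0$.

**Estimation.** In both cases, the map $(\delta,H)\mapsto\delta b'+b\delta'-H$ is injective on $\mathbb R^L\times\mathcal H$. Use a fixed basis of $\mathcal H$ in Case 1, and the basis $C_z-\lambda C$ in Case 2. The least-squares solution of (7) is then a smooth function of $(b,C,b_z,C_z)$ near their true values. These are smooth functions of observed moments, so the delta method completes the proof. ∎
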